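\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\begin{center}
{\LARGE\bf Notwithstanding Pauli,\\[4pt] a Little Detachment Is Enough}\bigskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quotation}
\noindent\small
{\bf Abstract:}
QBism writes the Born Rule as a deformation of the Law of Total Probability, and Fuchs has hoped that this equation, with one further requirement, would determine quantum state space. This paper supplies such a requirement: for each state there is {\it some\/} measurement across which the undeformed law still holds. Three things are proved. 1)~A qplex meets the requirement exactly when it is the state space of a complex quantum system written in terms of a SIC. No symmetry, dynamics, or rule for composite systems is assumed. 2)~For the whole two-parameter family of deformations, the only solutions are classical probability and the simple Euclidean Jordan algebras with a maximal equiangular set of pure states. The constants proposed as a measure of Pauli's ``degree of detachment'' are therefore restricted to a discrete list. 3)~Behind both results is a theorem of convex geometry: a self-dual cone in which every element has an orthogonal spectral resolution is the cone of squares of a Euclidean Jordan algebra. The homogeneity, strong symmetry, or filters used in earlier characterizations are not needed. As a by-product, strong symmetry can be weakened to bit symmetry in the theorem of Barnum and Hilgert.
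\end{quotation}

\section{Introduction: A Missing Requirement in the History of QBism}

\begin{flushright}
\footnotesize Unperformed experiments have no results.\\
--- Asher Peres \cite{Peres78}
\end{flushright}

In 1955 Pauli told Bohr that physics had given up the ideal of the detached observer. Fuchs's essay on the reasons for QBism \cite{Fuchs17} attaches an equation to that claim. Take a symmetric informationally complete measurement, or SIC: a set of $d^2$ rank-one projections $\hat\Pi_i$ on $\mathbb{C}^d$ with $\tr\hat\Pi_i\hat\Pi_k=1/(d+1)$ for $i\ne k$. Call its outcomes $H_i$. The Born Rule for any other measurement $\{D_j\}$ then reads
\begin{equation}
Q(D_j)=\sum_{i=1}^{d^2}\Big[(d+1)P(H_i)-\frac1d\Big]P(D_j|H_i)\;.
\label{ur}
\end{equation}
A fully detached agent would use the Law of Total Probability instead, since it would not matter to her whether the intermediate measurement was performed.

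In \cite{Fuchs17}, Eq.~(\ref{ur}) is derived from quantum theory, and two problems are left open. The first is the converse: to recover quantum state space from the equation and one well-motivated further requirement. The second concerns the wider family
\begin{equation}
Q(D_j)=\sum_{i=1}^{n}\big[\alpha P(H_i)-\beta\big]P(D_j|H_i)\;,
\label{gen}
\end{equation}
and asks where quantum theory stands among the theories obtained by varying $\alpha$ and $\beta$.

Work on the converse began with Fuchs and Schack \cite{FS13} and Appleby, Ericsson and Fuchs \cite{AEF11}. It led Appleby, Fuchs, Stacey and Zhu \cite{Qplex} to the notion of a {\it qplex}, a maximal set of probability vectors in $\R^{d^2}$ on which
\begin{equation}
\frac{1}{d(d+1)}\le \bP\cdot\bS\le\frac{2}{d(d+1)}\qquad\mbox{for all }\bP,\bS\;.
\label{fund}
\end{equation}
The image of the density operators under a SIC is called a {\it Hilbert qplex}. Other qplexes exist, and those authors showed that a qplex is a Hilbert qplex when its symmetry group contains a copy of the projective unitary group ${\rm PU}(d)$. That hypothesis already names a quantum structure, and they asked for a more basic route.

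Since then, Eq.~(\ref{ur}) has been shown to be the form of the Born Rule nearest the classical law among minimal reference measurements \cite{DFS20}. The framework has been extended to 2-designs \cite{SS20} and to correlations \cite{GP26}, and Stacey has developed a QBist route toward Jordan algebras \cite{Stacey19}. Weiss's recent reconstruction \cite{Weiss26} leaves SICs for 3-designs and reaches Jordan algebras through a series of assumptions, chief among them a moment-matching condition. Meanwhile Radchenko and Wheeler have announced a proof that SICs exist in every dimension (see the account in \cite{Var26}). That removes the existence hypothesis from Eq.~(\ref{ur}), but it does not give the converse, and no proof below depends on it.

The requirement proposed here keeps a small part of Pauli's discarded ideal. Classically, one measurement can be inserted without consequence whatever the agent's state. We ask only that each state have some such measurement of its own. This settles the first problem and classifies the theories in the second.

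Section~\ref{Assume} lays out the assumptions and states the main theorem. Section~\ref{Geometry} proves the geometric result on which it rests, and Section~\ref{Return} completes the proof. Section~\ref{Compare} compares the outcome with earlier work on three subjects: the qplex, the degree of detachment, and the role of symmetry. Section~\ref{Future} says what remains open.

\section{What Is Being Assumed?}
\label{Assume}

Fix an integer $n\ge2$ and a real number $\alpha\ge1$. Normalization in Eq.~(\ref{gen}) forces $\beta=(\alpha-1)/n$. A {\it theory\/} is a convex set $\cP$ of probability vectors $\bP=[P(H_1),\ldots,P(H_n)]$, called states. Write $\bU$ for the flat distribution. The first two assumptions belong to the existing framework \cite{FS13,Qplex}. The third is the further requirement.

\subsection{First Assumption: The Reference States Are Pure}

When $\{D_j\}$ is the reference measurement itself, Eq.~(\ref{gen}) should return $\bP$. The conditional probabilities that accomplish this are the entries of the vectors
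\[
\bB_i(k)=\frac{\delta_{ik}+\beta}{\alpha}\;.
\]

\begin{assumption}
Each $\bB_i$ is an extreme point of $\cP$.
\end{assumption}

The $\bB_i$ are linearly independent and average to $\bU$. Hence $\cP$ contains every probability vector sufficiently near $\bU$.

\subsection{Second Assumption: The Rule Never Gives a Negative Number}

Given conditional probabilities $P(D_j|H_i)$, apply Bayes' rule to the flat prior:
\begin{equation}
w_j=\frac1n\sum_iP(D_j|H_i)\;,\qquad \bS_j(i)=P(H_i|D_j)=\frac{P(D_j|H_i)}{n\,w_j}\;.
\label{bayes}
\end{equation}
Outcomes with $w_j=0$ are discarded. Following the reciprocity principle of \cite{FS13}, we call the array a {\it measurement\/} when every posterior $\bS_j$ is a state. A measurement is thus the same thing as a finite convex decomposition $\bU=\sum_jw_j\bS_j$ into states.

\begin{assumption}
For every state and every measurement, Eq.~(\ref{gen}) gives $Q(D_j)\ge0$.
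\end{assumption}

To see what this means, put
\begin{equation}
\ip{\bX}{\bY}=n\Big[\alpha\,\bX\cdot\bY-\beta\sum_i\bX(i)\sum_k\bY(k)\Big]\;.
\label{inner}
\end{equation}
The matrix of this form has eigenvalues $n$ and $n\alpha$, so it is an inner product on $\R^n$. Substitution gives
\begin{equation}
\ip{\bU}{\bX}=\sum_i\bX(i)\;,\qquad \ip{\bB_i}{\bX}=n\,\bX(i)\;,\qquad Q(D_j)=w_j\ip{\bP}{\bS_j}\;.
\label{dictionary}
\end{equation}
Since $\bU$ is in the relative interior of $\cP$, every state occurs in some measurement. So Assumption 2 says that $\ip{\bP}{\bS}\ge0$ for any two states.

Every qplex satisfies both assumptions, with $n=d^2$ and $\alpha=d+1$. The lower bound in (\ref{fund}) is the inequality just found. Neither taking a convex hull nor adjoining $\bB_i$ can violate (\ref{fund}), so by maximality a qplex is convex and contains the $\bB_i$. These are extreme because they lie on the bounding sphere $\bP\cdot\bP=2/(d(d+1))$.

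\subsection{Third Assumption: Each State Has a Measurement That Leaves It Alone}

Now reverse the order of the cascade. The agent first performs $\{D_j\}$, adopts the state $\bS_j$ upon outcome $D_j$, and then performs the reference measurement. Her probability for $H_i$ in this scenario is $\sum_jQ(D_j)P(H_i|D_j)$. In general it differs from the probability $P(H_i)$ she assigns when the first step is omitted.

\begin{assumption}[Detachment, one state at a time]
For each $\bP\in\cP$ there is a measurement such that
\begin{equation}
P(H_i)=\sum_jQ(D_j)\,P(H_i|D_j)\qquad\mbox{for all }i\;,
\label{detach}
\end{equation}
with $Q(D_j)$ given by Eq.~(\ref{gen}) and $P(H_i|D_j)$ by Eq.~(\ref{bayes}).
\end{assumption}

The measurement may have any finite number of outcomes. It is not assumed repeatable, its posteriors need not be pure, and it need not depend continuously on $\bP$. The one-outcome measurement leaves the agent with $\bU$, so it serves only for that state. In quantum theory Eq.~(\ref{detach}) reads $\hat\rho=\sum_j(\tr\hat\rho\hat D_j)\hat D_j/\tr\hat D_j$, and a measurement in an eigenbasis of $\hat\rho$ satisfies it. The idea that every state should have a nondisturbing measurement appears in Wilce's work \cite{Wilce} as a motivation for spectrality. What is new here is that nothing more has to be added to it.

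\subsubsection{Interlude: Just Enough Jordan Algebra}

A {\it Euclidean Jordan algebra\/} is a finite-dimensional real inner product space with a commutative bilinear product and a unit, such that
\[
\ip{x\circ y}{z}=\ip{y}{x\circ z}\;,\qquad x\circ(x^2\circ y)=x^2\circ(x\circ y)\;.
\]
We use the following standard facts \cite{JNW34}, \cite[Chaps.~III--V]{FK94}.

Every element is a real combination of orthogonal primitive idempotents that sum to the unit. Their number $d$ is the {\it rank}, and the sum of the coefficients is the trace. The squares form a self-dual cone whose extreme rays are spanned by the primitive idempotents. A {\it density element\/} is a square of trace one.

The algebra is an orthogonal direct sum of simple ideals, and each primitive idempotent lies in one of them. In a simple algebra the inner product is a multiple of $\tr(x\circ y)$. A simple algebra of rank $d\ge2$ has dimension $d+md(d-1)/2$ for an integer $m\ge1$, and it is determined by $d$ and $m$. The possibilities are the Hermitian $d\times d$ matrices over the reals, complex numbers and quaternions ($m=1,2,4$), the Hermitian $3\times3$ matrices over the octonions ($m=8$), and the spin factors ($d=2$, any $m$), whose density elements form a ball of dimension $m+1$.

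\subsection{What the Three Assumptions Yield}

\begin{theorem}
\label{main}
A theory $\cP$ satisfies Assumptions 1--3 if and only if one of the following holds.
\begin{itemize}
\item[(a)] $\alpha=1$ and $\cP$ is the whole probability simplex.
\item[(b)] There is a simple Euclidean Jordan algebra with parameters $d\ge2$ and $m$ such that
\begin{equation}
n=d+\frac{md(d-1)}2\;,\qquad \alpha=1+\frac{md}2\;,\qquad\beta=\frac{m}{2+m(d-1)}\;,
\label{list}
\end{equation}
the algebra contains primitive idempotents $\Pi_1,\ldots,\Pi_n$ with
\begin{equation}
\tr(\Pi_i\circ\Pi_k)=\frac{m}{2+md}\qquad(i\ne k)\;,
\label{angles}
\end{equation}
and $\cP$ consists of the vectors $P(H_i)=\frac dn\tr(\rho\circ\Pi_i)$, with $\rho$ ranging over all density elements.
\end{itemize}
In case (b) the measurements correspond to the decompositions of the unit into nonzero squares $\hat D_j$, through $P(D_j|H_i)=\tr(\Pi_i\circ\hat D_j)$, and Eq.~(\ref{gen}) is the rule $Q(D_j)=\tr(\rho\circ\hat D_j)$.
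\end{theorem}

\section{Where the Algebra Comes From}
\label{Geometry}

Let $V$ be a real inner product space of finite dimension $n$, with norm $|\cdot|$. Let $C\subset V$ be a convex cone with $\ip xy\ge0$ for all $x,y\in C$, and fix a nonzero $u\in C$. A {\it partition\/} is a set of nonzero, pairwise orthogonal elements of $C$ with sum $u$.

\begin{theorem}
\label{cone}
Suppose every vector of $V$ is a linear combination of the members of some partition. Then $V$, with its given inner product, carries the structure of a Euclidean Jordan algebra with unit $u$ whose cone of squares is $C$.
\end{theorem}

The hypothesis lets us square a vector by squaring its coefficients. The difficulty is that the squares of $x$, $y$ and $x+y$ come from three unrelated partitions, so there is no evident reason for $(x+y)^2-x^2-y^2$ to be bilinear. We will show that squaring is the gradient of a homogeneous function of degree three whose Laplacian is linear. Such a function has to be a cubic polynomial.

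Two ideas are borrowed. Equation~(\ref{HW}) below is the device of Hoffman and Wielandt \cite{HW53}. The shifting of eigenvalues in Lemma~\ref{peirce} imitates the use of parallel submanifolds in isoparametric geometry \cite{Cartan39,Terng85}, although here smoothness has to be proved. From analysis we use four standard facts:
\begin{itemize}
\item A locally Lipschitz map is differentiable almost everywhere (Rademacher's theorem), and this derivative is its distributional derivative \cite{EG15}.
\item If that derivative agrees almost everywhere with a continuous function, the map is $C^1$.
\item Wherever a gradient is differentiable, its derivative is symmetric.
\item A continuous function with zero distributional Laplacian is smooth (Weyl's lemma).
\end{itemize}

\subsection{Functions of a Vector}

Write $\tau(x)=\ip ux$, and write $x\le y$ when $y-x\in C$. Call $p$ {\it sharp\/} if $0\le p\le u$ and $\ip p{u-p}=0$. Then $\tau(p)=|p|^2$, and $u-p$ is sharp too. The sum of any subset of a partition is sharp. For sharp $p$ and $q$,
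\begin{equation}
|p-q|^2=\ip p{u-q}+\ip q{u-p}\;,\qquad \tau(p)-\tau(q)=\ip p{u-q}-\ip q{u-p}\;,
\label{two}
\end{equation}
and both inner products on the right are nonnegative.

If $v=\sum_ia_ip_i$ for a partition $\{p_i\}$, then $\ip v{p_i}=a_i\tau(p_i)$. A vector with nonnegative inner product against all of $C$ therefore has all $a_i\ge0$ and lies in $C$. So $C$ is self-dual, hence closed, and $v\in C$ exactly when all $a_i\ge0$. In particular $\tau>0$ on $C\setminus\{0\}$, and by compactness there is $\kappa>0$ with $\tau(x)\ge\kappa|x|$ on $C$. It follows that $\kappa\le|p|\le|u|$ for every nonzero sharp $p$, and that the sharp elements form a compact set.

\begin{lemma}
\label{calculus}
For $v=\sum_ia_ip_i$ and $f:\R\to\R$, the vector $f(v)=\sum_if(a_i)p_i$ does not depend on the partition used. In particular $v$ determines the distinct values of the $a_i$ (its {\rm eigenvalues}) and the sum of the $p_i$ belonging to each (its {\rm eigenprojections}). Moreover:
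\begin{itemize}
\item[(a)] Each eigenvalue of $w$ lies within $|v-w|/\kappa$ of an eigenvalue of $v$.
\item[(b)] If $f$ is locally Lipschitz, so is $v\mapsto f(v)$.
\item[(c)] If $g$ is $C^2$, the function $v\mapsto\tau(g(v))$ is differentiable with gradient $g'(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=\sum_jb_jq_j$ and $\mu_{ij}=\ip{p_i}{q_j}\ge0$. The row sums of $\mu$ are $\tau(p_i)$ and the column sums are $\tau(q_j)$. Expanding the square gives
\begin{equation}
\Big|\sum_if(a_i)p_i-\sum_jf(b_j)q_j\Big|^2=\sum_{i,j}\mu_{ij}\big(f(a_i)-f(b_j)\big)^2\;.
\label{HW}
\end{equation}
In particular $|v-w|^2=\sum\mu_{ij}(a_i-b_j)^2$. If $v=w$, then $\mu_{ij}=0$ unless $a_i=b_j$, so (\ref{HW}) vanishes for every $f$. Part (a) holds because each column sum is at least $\kappa^2$. Comparison with the zero vector shows that the eigenvalues of $w$ are at most $|w|/\kappa$ in size, so (b) follows from (\ref{HW}). For (c),
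\[
\tau(g(w))-\tau(g(v))-\ip{g'(v)}{w-v}=\sum_{i,j}\mu_{ij}\big[g(b_j)-g(a_i)-g'(a_i)(b_j-a_i)\big]\;,
\]
which is $O(|v-w|^2)$ by Taylor's theorem.
\end{proof}

\subsection{Faces and How They Move}

For sharp $p$, let $F_p=\{x\in C:\ip x{u-p}=0\}$. Let $V_p$ be its span and $\pi_p$ the orthogonal projection onto $V_p$.

\begin{lemma}
\label{faces}
(a) The sum of two orthogonal sharp elements is sharp. A sharp $x$ lies in $F_p$ exactly when $x\le p$.

(b) Every $v\in V_p$ is a linear combination of pairwise orthogonal sharp elements with sum $p$.
\end{lemma}

\begin{proof}
(a) Let $p,q$ be sharp and orthogonal, and write $p-q=\sum_ia_ir_i$ in terms of its eigenprojections. Then
\[
a_i\tau(r_i)=\ip p{r_i}-\ip q{r_i}\le\ip p{r_i}\le\tau(r_i)\;,
\]
so $a_i\le1$. Let $r$ be the eigenprojection for the value $1$, or zero if there is none. The case of equality gives $\ip r{u-p}=0$. Also $\sum_i(1-a_i)\ip{r_i}p=\tau(p)-\ip{p-q}p=0$, which gives $\ip p{u-r}=0$. By (\ref{two}), $r=p$. In the same way $q$ is the eigenprojection for $-1$. So $p+q$ is the sum of a subset of a partition, and is sharp.

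If $x\in F_p$ is sharp, then $x+(u-p)$ is sharp, so $x\le p$. Conversely $0\le x\le p$ gives $0\le\ip x{u-p}\le\ip p{u-p}=0$.

(b) Let $x\in F_p$, and write $x=\sum_ia_ix_i$ using only its positive eigenvalues. Each $x_i$ lies in $F_p$, and so does the sharp element $s=\sum_ix_i$. By (a), $s+(u-p)$ is sharp, and hence so is its complement $p-s$. This complement lies in $F_p$ and is orthogonal to $s$, hence to each $x_i$. Thus $x$ has the stated form, and $Mp-x\in F_p$ for large $M$. A general $v\in V_p$ is $y-x$ with $x,y\in F_p$. Then $v+Mp\in F_p$ has the stated form, and so does $v$.
\end{proof}

Call a sharp $e$ an {\it atom\/} if $\dim V_e=1$. A nonzero sharp $x\le e$ is then a multiple of $e$, and $\tau(x)=|x|^2$ forces $x=e$. By Lemma~\ref{faces}(b), any other nonzero sharp element splits into two nonzero orthogonal sharp ones. A partition has at most $n$ members, so each partition can be refined to a partition into atoms. We call the latter a {\it frame}.

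\begin{lemma}
\label{move}
The map $p\mapsto\pi_p$ is Lipschitz on the set of sharp elements. The functions $\dim V_p$ and $\tau(p)$ are locally constant on that set. In particular, the atoms form a compact and relatively open subset of it.
\end{lemma}

\begin{proof}
We first show that a nearly orthogonal pair can be made exactly orthogonal: {\it if $x,q$ are sharp and $\delta=\ip xq$, there is a sharp $y$ with $\ip yq=0$ and $|x-y|\le8\sqrt\delta$.}

For a vector $h=\sum_ia_ir_i$ and any sharp $s$ we have $0\le\ip{r_i}s\le\tau(r_i)$. So $\ip hs$ is maximized over sharp $s$ by the sum of the $r_i$ with $a_i>0$. Put $v=x-8q$. Let $x'$ be the sum of its eigenprojections with eigenvalue above $1/2$, and $q'$ the sum of those with eigenvalue below $-4$. Taking $h=v-u/2$ and comparing $x$ with $x'$ gives
\[
\tfrac12\tau(x)-8\delta\le\ip x{x'}-\tfrac12\tau(x')\;,\qquad\mbox{that is,}\qquad|x-x'|^2\le16\delta\;.
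\]
Taking $h=-v-4u$ and comparing $q$ with $q'$ gives
\[
4\tau(q)-\delta\le8\ip q{q'}-4\tau(q')\;,\qquad\mbox{that is,}\qquad|q-q'|^2\le\delta/4\;.
\]
In each case a nonpositive term has been dropped from the right side. Since $x'\le u-q'$, Eq.~(\ref{two}) gives $\ip{x'}q\le\ip{u-q'}q\le\delta/4$. Now repeat with $x'$ in place of $x$ and the same $q$. The steps have lengths at most $4\sqrt\delta,\,2\sqrt\delta,\,\sqrt\delta,\ldots$, and the limit is the desired $y$.

Let $p,p'$ be sharp and let $x\le p'$ be sharp. Then $\ip x{u-p}\le\ip{p'}{u-p}\le|p-p'|^2$. Taking $q=u-p$ above shows that $x$ is within $8|p-p'|$ of $V_p$. By Lemma~\ref{faces}(b), a unit vector of $V_{p'}$ is a combination of at most $n$ such elements $x$, with coefficients at most $1/\kappa$ in size. Hence $\|(I-\pi_p)\pi_{p'}\|\le8n|p-p'|/\kappa$, and likewise with $p,p'$ exchanged. From $\pi_p-\pi_{p'}=\pi_p(I-\pi_{p'})-(I-\pi_p)\pi_{p'}$ we get
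\[
\|\pi_p-\pi_{p'}\|\le\frac{16n}{\kappa}\,|p-p'|\;.
\]
Orthogonal projections at distance less than $1$ have equal rank, so $\dim V_p$ is locally constant.

Finally suppose $|p-p'|<\kappa/3$. By Lemma~\ref{calculus}(a), for $0\le t\le 1$ all eigenvalues of $(1-t)p+tp'$ lie within $1/3$ of $\{0,1\}$. Choose a Lipschitz $f$ equal to $0$ below $1/3$ and to $1$ above $2/3$. Then $p_t=f\big((1-t)p+tp'\big)$ is a Lipschitz path of sharp elements from $p$ to $p'$. By (\ref{two}), $|\tau(p_t)-\tau(p_s)|\le|p_t-p_s|^2=O(|t-s|^2)$. So $\tau(p_t)$ has zero derivative and is constant.
\end{proof}

\subsection{Perturbation Theory Without Matrices}

Call a vector {\it regular\/} if all its eigenprojections are atoms.

\begin{lemma}
\label{regular}
The regular vectors form an open set whose complement has measure zero. Near a regular $v=\sum_{i=1}^k\lambda_ie_i$ (with the $\lambda_i$ distinct), each $w$ has the form $\sum_i\lambda_i(w)e_i(w)$, where the $e_i(w)$ form a frame and $e_i(v)=e_i$. The maps $\lambda_i(\cdot)$ and $e_i(\cdot)$ are locally Lipschitz, and each $e_i(\cdot)$ is a gradient.
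\end{lemma}

\begin{proof}
Choose smooth functions $\chi_i$ equal to $1$ near $\lambda_i$ and to $0$ near the other eigenvalues, and put $e_i(w)=\chi_i(w)$. By Lemma~\ref{calculus} this is a locally Lipschitz gradient. For $w$ near $v$, the $e_i(w)$ are sums of disjoint sets of eigenprojections of $w$, and they add up to $u$. By Lemma~\ref{move} they are atoms, so each is a single eigenprojection. Thus $w$ is regular, with $\lambda_i(w)=\ip w{e_i(w)}/\tau(e_i(w))$.

For rational $s$, consider the vectors that have an eigenvalue below $s$ and none equal to $s$. By Lemma~\ref{calculus}(a) they form an open set, on which the largest eigenvalue below $s$ is a locally Lipschitz function $\ell_s$. If $v$ is not regular, some eigenvalue $a$ has an eigenprojection that splits as $x+y$. For rational $s$ slightly above $a$ and small $t$, we have $\ell_s(v+t(x-y))=a+|t|$. So $v$ is a point of nondifferentiability of one of the countably many $\ell_s$, and Rademacher's theorem applies.
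\end{proof}

For a frame $e_1,\ldots,e_k$ and $i\ne j$, let $V_{ij}$ be the orthogonal complement of $e_i$ and $e_j$ in $V_{e_i+e_j}$. The orthogonal projection onto it is $\pi_{ij}=\pi_{e_i+e_j}-\pi_{e_i}-\pi_{e_j}$. The next lemma is the familiar first-order perturbation formula, obtained before there is any product.

\begin{lemma}
\label{peirce}
Every frame gives an orthogonal decomposition
\begin{equation}
V=\bigoplus_i\R e_i\;\oplus\;\bigoplus_{i<j}V_{ij}\;,
\label{decomp}
\end{equation}
and $V_{u-e_i}$ is the sum of the summands that do not involve the index $i$. At $v=\sum_i\lambda_ie_i$ with distinct $\lambda_i$, the maps $\lambda_i(\cdot)$ and $e_i(\cdot)$ are differentiable, with
\begin{equation}
D\lambda_i(v)h=\frac{\ip{e_i}h}{\tau(e_i)}\;,\qquad De_i(v)=\sum_{j\ne i}\frac{\pi_{ij}}{\lambda_i-\lambda_j}\;.
\label{perturb}
\end{equation}
\end{lemma}

\begin{proof}
Call a regular vector {\it good\/} if all the maps $e_i(\cdot)$ are differentiable there. Almost every vector is good. In Steps 1--4 we assume $v$ is good and put $A_i=De_i(v)$. These operators are symmetric.

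\smallskip
{\it Step 1: The common kernel.} Moving $v$ along $e_l$ does not change its frame, so $A_ie_l=0$. Differentiating $w=\sum_i\lambda_i(w)e_i(w)$ gives
\[
h=\sum_i\big(D\lambda_i(v)h\big)e_i+\sum_i\lambda_iA_ih\;.
\]
Taking the inner product with $e_l$ gives the first formula in (\ref{perturb}). The display also shows that the common kernel of the $A_i$ is exactly the span of the frame.

\smallskip
{\it Step 2: The $A_i$ commute.} Take any $t\in\R^k$ for which the numbers $\lambda_i+t_i$ are distinct. For $w$ near $v$ put $\Psi(w)=w+\sum_it_ie_i(w)$. The vector $\Psi(v)$ is regular, with the same frame as $v$. Let $\tilde e_i(\cdot)$ be the frame maps near $\Psi(v)$, labeled so that $\tilde e_i(\Psi(v))=e_i$. Since $\Psi$ only shifts eigenvalues, $\tilde e_i(\Psi(w))=e_i(w)$ for $w$ near $v$. For the same reason, the Lipschitz map $y\mapsto y-\sum_it_i\tilde e_i(y)$ is a two-sided local inverse of $\Psi$. It follows that
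\[
M_t=D\Psi(v)=I+\sum_it_iA_i
\]
is invertible, and that the inverse map is differentiable at $\Psi(v)$ with derivative $M_t^{-1}$. By the chain rule $\tilde e_i(\cdot)$ is differentiable there, with derivative $A_iM_t^{-1}$. This operator is symmetric, because $\tilde e_i(\cdot)$ is a gradient. So $A_i$ commutes with $M_t$. All small $t$ are allowed, so the $A_i$ commute with one another.

\smallskip
{\it Step 3: Their joint eigenvalues.} Suppose $h\ne0$ and $A_ih=a_ih$ for all $i$, with $a=(a_1,\ldots,a_k)\ne0$. Then $M_t$ is singular on the hyperplane $1+a\cdot t=0$. By Step 2 this hyperplane lies in the union of the finitely many hyperplanes $\lambda_i+t_i=\lambda_j+t_j$, so it equals one of them. For some $i<j$, therefore,
\[
a_i=-a_j=\frac1{\lambda_i-\lambda_j}\;,\qquad a_l=0\quad(l\ne i,j)\;.
\]
Let $W_{ij}$ be the corresponding joint eigenspace, possibly zero. We have shown that (\ref{decomp}) and (\ref{perturb}) hold with $W_{ij}$ in place of $V_{ij}$.

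\smallskip
{\it Step 4: The eigenspaces come from faces.} For a set $J$ of indices put $p=\sum_{i\in J}e_i$. We claim that $V_p$ is the sum of the $\R e_i$ and $W_{ij}$ with $i,j\in J$.

Let $h\in V_p$ and $l\notin J$. Then $\ip h{e_l}=0$, since $e_l\le u-p$. Apply Lemma~\ref{faces}(b) to $\sum_{i\in J}\lambda_ie_i+sh$. It shows that $v+sh$ has a decomposition in which $e_l$ occurs with coefficient $\lambda_l$. For small $s$, then, $e_l$ lies below the atom $e_l(v+sh)$ and so equals it. Thus $A_lh=0$ for all $l\notin J$, which proves one inclusion.

For the other, the $e_i$ with $i\in J$ clearly lie in $V_p$. Let $h\in W_{ij}$ with $i,j\in J$, and put $p(s)=\sum_{l\in J}e_l(v+sh)$. Since $\sum_{l\in J}A_lh=0$, we have $p(s)=p+o(s)$, and so $\pi_{p(s)}=\pi_p+o(s)$ by Lemma~\ref{move}. The vector
\[
e_i(v+sh)=e_i+\frac{s\,h}{\lambda_i-\lambda_j}+o(s)
\]
lies in $V_{p(s)}$. Applying $I-\pi_p$, dividing by $s$ and letting $s\to0$ gives $h\in V_p$.

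The choice $J=\{i,j\}$ shows that $W_{ij}=V_{ij}$. Taking $J$ to be all indices but $i$ describes $V_{u-e_i}$. This proves the lemma at good vectors.

\smallskip
{\it Step 5: Every regular vector is good.} By Lemma~\ref{move}, the right side of the second formula in (\ref{perturb}) is continuous in a neighborhood of any regular vector. It equals the derivative of the locally Lipschitz map $e_i(\cdot)$ almost everywhere, so that map is $C^1$. Every frame is the frame of a regular vector, and the proof is complete.
\end{proof}

\subsection{The Cubic Appears}

\begin{lemma}
\label{linear}
There is a vector $z\in V$ such that $\ip ze=n+1-\dim V_{u-e}$ for every atom $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{move}, the function $\gamma(e)=(n+1-\dim V_{u-e})/\tau(e)$ is locally constant on the compact set of atoms. It therefore takes finitely many values $\gamma_l$, and its level sets $\mathcal A_l$ are compact and relatively open. We claim that different level sets are orthogonal.

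Fix $l$ and an atom $x\notin\mathcal A_l$, and let $e_1$ maximize $\ip ex$ over $e\in\mathcal A_l$. Extend $e_1$ to a frame and take a regular $v$ with that frame. For $w$ near $v$ we have $e_1(w)\in\mathcal A_l$, so $\ip{e_1(w)}x$ has a local maximum at $v$. Hence $De_1(v)x=0$. By Lemma~\ref{peirce}, $x$ has no component in any $V_{1j}$, and so $x=ae_1+y$ with $y\in V_{u-e_1}$. By Lemma~\ref{faces}(b), $x$ has a decomposition in which $e_1$ occurs with coefficient $a$. As $x$ is sharp, $a$ is $0$ or $1$. If $a=1$, then $e_1\le x$ and so $e_1=x$, which is false. So the maximum $\ip{e_1}x=a\tau(e_1)$ is zero. All inner products in $C$ are nonnegative, and the claim follows.

The atoms span $V$, so $V$ is the orthogonal sum of the spans of the $\mathcal A_l$. Let $u_l$ be the components of $u$ and put $z=\sum_l\gamma_lu_l$. For $e\in\mathcal A_l$ we get $\ip ze=\gamma_l\tau(e)$, as required.
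\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Put $T(v)=\frac13\tau(v^3)$, with powers understood as in Lemma~\ref{calculus}. Then $T(tv)=t^3T(v)$, and $\nabla T(v)=v^2$ is locally Lipschitz. At a regular vector, differentiate $w^2=\sum_i\lambda_i(w)^2e_i(w)$ by means of (\ref{perturb}). The Hessian of $T$ is found to act as multiplication by
\begin{equation}
2\lambda_i\ \mbox{ on }\R e_i\;,\qquad\quad\frac{\lambda_i^2-\lambda_j^2}{\lambda_i-\lambda_j}=\lambda_i+\lambda_j\ \mbox{ on }V_{ij}\;.
\label{hess}
\end{equation}
Lemma~\ref{peirce} gives $n=1+\sum_{j\ne i}\dim V_{ij}+\dim V_{u-e_i}$. So by Lemma~\ref{linear} the trace of the Hessian is
\[
\Delta T(v)=\sum_i\lambda_i\Big(2+\sum_{j\ne i}\dim V_{ij}\Big)=\sum_i\lambda_i\ip z{e_i}=\ip zv\;.
\]
This holds almost everywhere. Since $\nabla T$ is locally Lipschitz, it holds on all of $V$ in the sense of distributions. The polynomial $\ip zv|v|^2/(2n+4)$ has the same Laplacian, so by Weyl's lemma $T$ is smooth everywhere, including the origin. Differentiating $T(tv)=t^3T(v)$ three times at $t=0$ gives $T(v)=\frac16D^3T(0)(v,v,v)$. Thus $T$ is a cubic form.

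Define a product by $\ip{x\circ y}w=\frac12D^3T(0)(x,y,w)$. It is bilinear and commutative, and it satisfies $\ip{x\circ y}w=\ip y{x\circ w}$ and $v\circ v=\nabla T(v)=v^2$. The multiplication operator $L_v$ is half the Hessian of $T$ at $v$. By (\ref{hess}), if $v=\sum_i\lambda_ie_i$ for a frame, then $L_v$ acts as $\lambda_i$ on $\R e_i$ and as $(\lambda_i+\lambda_j)/2$ on $V_{ij}$. By linearity this remains true when some of the $\lambda_i$ coincide. Hence $L_u=I$. Any $v$ lies together with $v^2$ in the span of one frame, so $L_v$ commutes with $L_{v^2}$, which is the Jordan identity. The squares are the vectors with nonnegative eigenvalues, and these form $C$.
\end{proof}

\section{Back to the Born Rule}
\label{Return}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\cP$ satisfies the three assumptions. Take $V=\R^n$ with the inner product (\ref{inner}), take $u=\bU$, and let $C$ consist of the nonnegative multiples of states. Then $\cP=\{x\in C:\tau(x)=1\}$, and inner products in $C$ are nonnegative.

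We first produce the partitions. Fix a state $\bP$ and a measurement as in Assumption~3. Put $\bE_j=w_j\bS_j$ and $a_j=\ip{\bP}{\bS_j}$. Then $\sum_j\bE_j=\bU$, and Eq.~(\ref{detach}) says that $\bP=\sum_ja_j\bE_j$. Consequently $|\bP|^2=\sum_ja_j\ip{\bP}{\bE_j}=\sum_jw_ja_j^2$. Since $\sum_k\ip{\bE_j}{\bE_k}=w_j$, we get
\[
\sum_{j,k}\ip{\bE_j}{\bE_k}\,(a_j-a_k)^2=2\sum_jw_ja_j^2-2|\bP|^2=0\;.
\]
Every term on the left is nonnegative, so $\bE_j$ and $\bE_k$ are orthogonal whenever $a_j\ne a_k$. Adding together the $\bE_j$ that share a value of $a_j$ gives a partition whose span contains $\bP$ and $\bU$. Every vector in $\R^n$ is a linear combination of $\bU$ and one state near $\bU$. So Theorem~\ref{cone} applies, and $C$ is the cone of squares of a Euclidean Jordan algebra with unit $\bU$.

If $\alpha=1$, the $\bB_i$ are the vertices of the simplex and we are in case (a). Let $\alpha>1$. By Assumption~1 each $\bB_i$ is a multiple of a primitive idempotent $\Pi_i$, so it lies in a simple ideal. By (\ref{dictionary}),
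\begin{equation}
\ip{\bB_i}{\bB_k}=\frac{n(\delta_{ik}+\beta)}{\alpha}>0\;.
\label{gram}
\end{equation}
Distinct simple ideals are orthogonal, so all the $\bB_i$ lie in the same one. They span $V$, so the algebra is simple. Its rank $d$ is at least $2$ because $n\ge2$.

From $\ip{\bU}{\bU}=1$ we get $\ip xy=\frac1d\tr(x\circ y)$. The states are therefore the elements $\bP=d\rho$ with $\rho$ a density element, and $\bB_i=d\,\Pi_i$. The diagonal of (\ref{gram}) reads $d=(n+\alpha-1)/\alpha$. With $n=d+md(d-1)/2$, this gives
\begin{equation}
\alpha=\frac{n-1}{d-1}=1+\frac{md}2\;,
\label{rank}
\end{equation}
and $\beta=(\alpha-1)/n$ completes (\ref{list}). Dividing an off-diagonal entry of (\ref{gram}) by a diagonal one gives $\tr(\Pi_i\circ\Pi_k)=\beta/(1+\beta)$, which is (\ref{angles}). Finally, with $\hat D_j=w_j\bS_j$ for an arbitrary measurement, Eqs.~(\ref{bayes}) and (\ref{dictionary}) become
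\[
P(H_i)=\frac dn\tr(\rho\circ\Pi_i)\;,\qquad P(D_j|H_i)=\tr(\Pi_i\circ\hat D_j)\;,\qquad Q(D_j)=\tr(\rho\circ\hat D_j)\;.
\]

For the converse, case (a) satisfies Assumptions 1 and 2 trivially, and the reference measurement satisfies (\ref{detach}) for every state. In case (b), give the algebra the inner product $\frac1d\tr(x\circ y)$. By (\ref{list}) and (\ref{angles}) the elements $d\,\Pi_i$ have the Gram matrix (\ref{gram}). So they form a basis, and $d\,\Pi_i\mapsto\bB_i$ extends to an isometry onto $\R^n$. By (\ref{dictionary}), the image of $x$ has entries $\frac1n\tr(x\circ\Pi_i)$. The isometry thus sends the unit to $\bU$ and the elements $d\rho$ onto $\cP$. Assumption 1 holds because primitive idempotents are extreme, and Assumption 2 because the cone of squares is self-dual. For Assumption 3, write $\rho=\sum_j\lambda_je_j$ with orthogonal primitive idempotents summing to the unit, and take $\hat D_j=e_j$. Then $Q(D_j)=\lambda_j$ and $\bS_j$ is the image of $de_j$, so (\ref{detach}) holds.
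\end{proof}

\section{Notwithstanding Symmetry}
\label{Compare}

\subsection{The Qplex Without the Unitary Group}

We can now state the converse to Eq.~(\ref{ur}).

\begin{corollary}
\label{qplex}
Let $n=d^2$ and $\alpha=d+1$, with $d\ge2$ an integer. A theory satisfies Assumptions 1--3 if and only if it is the image of the density operators on $\mathbb C^d$ under a SIC. In particular, a qplex is a Hilbert qplex if and only if it satisfies Assumption 3.
\end{corollary}

\begin{proof}
By (\ref{rank}) these constants correspond to rank $d$ and $m=2$. The algebra in Theorem~\ref{main}(b) is then that of the complex Hermitian matrices, and (\ref{angles}) is the definition of a SIC.
\end{proof}

The unitary symmetry assumed in \cite{Qplex} is here a conclusion. So are maximality and the upper bound in (\ref{fund}), neither of which was used. In \cite{Fuchs17} the pure states are described by a quadratic and a cubic equation, both computed from Hilbert space. The cubic is now accounted for: up to normalization it is the function $T$, which the assumptions force to be a polynomial.

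An agent may only manage to satisfy a norm approximately, and the conclusion survives this.

\begin{corollary}
\label{stable}
For every $d\ge2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If each state of a qplex in $\R^{d^2}$ has a measurement for which the two sides of Eq.~(\ref{detach}) differ by at most $\delta$ for all $i$, then the qplex is within Hausdorff distance $\varepsilon$ of a Hilbert qplex.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $\cP_\nu$ with $\delta_\nu\to0$. Qplexes are compact and convex, so by the Blaschke selection theorem we may suppose that they converge to a compact convex set $\cP$. It contains the $\bB_i$ and obeys (\ref{fund}), so it satisfies Assumptions 1 and 2. Given $\bP\in\cP$, choose $\bP_\nu\in\cP_\nu$ converging to it. A measurement for $\bP_\nu$ enters only through the convex combination
\[
\sum_jw_j\big(\bS_j,\ \ip{\bP_\nu}{\bS_j}\bS_j\big)\in\R^{2n}\;.
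\]
By Carath\'eodory's theorem we may take it to have at most $2n+1$ outcomes. Along a subsequence the weights and states converge, and the limit is a measurement in $\cP$ that satisfies (\ref{detach}) for $\bP$. By Corollary~\ref{qplex}, $\cP$ is a Hilbert qplex, a contradiction.
\end{proof}

\subsection{Pauli's Degree of Detachment Comes in Steps}

Theorem~\ref{main} leaves only the following constants in Eq.~(\ref{gen}).

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\hline
Theory & $m$ & $n$ & $\alpha$ & $\beta$\\
\hline
classical & $0$ & $d$ & $1$ & $0$\\
real & $1$ & $d(d+1)/2$ & $d/2+1$ & $1/(d+1)$\\
complex & $2$ & $d^2$ & $d+1$ & $1/d$\\
quaternionic & $4$ & $d(2d-1)$ & $2d+1$ & $2/(2d-1)$\\
octonionic ($d=3$) & $8$ & $27$ & $13$ & $4/9$\\
ball ($d=2$) & any & $m+2$ & $m+1$ & $m/(m+2)$\\
\hline
\end{tabular}
\end{center}

The formulas (\ref{list}) themselves are due to Fuchs and Schack \cite{FS13}, who reached them from an assumption about the angle between distinguishable states. The new information is that $d$ and $m$ must be integers, that only the listed pairs can occur, and that the whole state space is then determined.

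This discreteness needs Assumption 3. For example, take $n=3$ and $\alpha=2\cos(\pi/9)$, and let $\cP$ be the regular nonagon centered at $\bU$ that has the $\bB_i$ among its vertices. Two vertices separated by an angle $\theta$ have inner product $1+\cos\theta/\cos(\pi/9)\ge0$. By (\ref{dictionary}) the vertices are therefore probability vectors, and Assumptions 1 and 2 hold. The symmetry group is even transitive on pure states, yet $\alpha$ is not on the list.

An entry of the table is realized exactly when an equiangular set (\ref{angles}) exists. For balls an inscribed regular simplex always serves. In the real case with $d>3$ it is necessary that $d+2$ be an odd square \cite{LS73}. The quaternionic and octonionic cases with $d=3$ are realized \cite{CKM16}. The complex case is the SIC existence problem.

Complex quantum theory can be located on the list by one equation. From (\ref{list}),
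\[
(\alpha-1)^2-n=\frac d4\,(m-2)(md+2)\;.
\]
Since $\beta=(\alpha-1)/n$, a theory satisfying the three assumptions is complex quantum theory if and only if $\beta(\alpha-1)=1$.

\subsection{Spectrality Without Strong Symmetry}

Theorem~\ref{cone} does not mention a reference measurement, and it can be compared directly with other routes to Jordan algebras. The Koecher--Vinberg theorem \cite{FK94} needs homogeneity as well as self-duality, and the characterization in \cite{BUW23} also assumes homogeneity. Recent reconstructions from other principles likewise pass through symmetric cones \cite{Nakahira26,Retro26}. Araki \cite{Araki80} and Alfsen and Shultz \cite{AS03} assume filters, that is, positive projections associated with faces. Wilce \cite{Wilce} obtains balls from spectrality and self-duality in rank two, and adds homogeneity for higher rank. Theorem~\ref{cone} shows that when the spectral resolutions are orthogonal for the self-dualizing inner product, homogeneity follows in every rank.

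The closest earlier theorem is that of Barnum and Hilgert \cite{BH19}, which builds on \cite{BMU14}. Call a finite-dimensional compact convex set {\it spectral\/} if each point is a mixture of perfectly distinguishable extreme points. Call it {\it strongly symmetric\/} if, for every $k$, its affine symmetries act transitively on ordered $k$-tuples of perfectly distinguishable extreme points. They proved, using the classification of regular convex bodies, that the sets with both properties are the simplices and the state spaces of simple Euclidean Jordan algebras. Transitivity for $k=2$ alone is called {\it bit symmetry}, and it suffices.

\begin{corollary}
A finite-dimensional compact convex set that is spectral and bit symmetric is a simplex or is affinely isomorphic to the set of density elements of a simple Euclidean Jordan algebra.
\end{corollary}

\begin{proof}
M\"uller and Ududec \cite[Theorem 1]{MU12} showed that the cone $C$ over a bit-symmetric set is self-dual, for an inner product in which pure states have norm one and perfectly distinguishable pure states are orthogonal. Let $u$ represent the normalization functional, and put $r=|u|^2$. That functional is strictly positive on $C\setminus\{0\}$, so $u$ is interior to $C$ and $u/r$ is a state.

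Let a state $\omega$ be a mixture of $k$ perfectly distinguishable pure states $e_i$. These are orthonormal, so
\[
|\omega|^2\ge\frac1k\;,\qquad\Big|u-\sum_ie_i\Big|^2=r-k\;.
\]
Thus $1/|\omega|^2\le k\le r$. Taking $\omega=u/r$ shows that $r$ is an integer. For every state $\omega$ near $u/r$ we then have $k>r-1$, so $k=r$ and the $e_i$ form a partition of $u$. Every vector is a combination of $u$ and one such state, and Theorem~\ref{cone} applies.

Suppose the algebra has a simple ideal of rank at least two and also another simple ideal. Two orthogonal pure states in the first ideal generate a face that is a ball of dimension at least two. Two pure states from different ideals generate a segment. Both pairs are perfectly distinguishable, which contradicts bit symmetry. So either the algebra is simple, or all its simple ideals are one-dimensional and the set is a simplex.
\end{proof}

\section{Toward the Future: What Is Left to Explain}
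\label{Future}

Within the framework of the qplex, Eq.~(\ref{ur}) and one further requirement determine quantum state space. The first says how an agent should depart from the Law of Total Probability when the reference measurement goes unperformed. The second says that, whatever her beliefs, there is some measurement whose performance she may ignore.

Several things have not been explained. The identification of posteriors with states in Section~\ref{Assume} is inherited from the earlier program, and it carries real weight, since it supplies the inner product. The value $m=2$ is read off from the constants in Eq.~(\ref{ur}), and a decision-theoretic reason for $\beta(\alpha-1)=1$ is still wanted. Corollary~\ref{stable} gives no rate. The proof of Theorem~\ref{cone} takes the trace of a Hessian, so it is confined to finite dimensions. On the geometric side, Harremo\"es has conjectured, for a related notion of spectrality, that a transitive symmetry group already forces Jordan structure \cite{Harremoes17}. Theorem~\ref{cone} offers a way in: one would need to derive from transitivity an inner product that meets its hypotheses.

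\end{document}
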